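\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{epigraph}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}

\title{Iitaka fibrations for vector bundles\\ via multiplication by a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\epigraph{\itshape More matter, with less art.}{---William Shakespeare, \textit{Hamlet}}

\begin{abstract}
Mistretta and Urbinati showed that the maps to Grassmannians defined by the
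symmetric powers of a vector bundle stabilize: biregularly if the bundle is
strongly semiample, and birationally if it is asymptotically generically
generated. We give a short proof of both statements. It rests on the fact that
multiplying a linear relation by a section does not change its coefficients,
so that the affine coordinates of the $m$-th map occur among those of the
$(m+n)$-th.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the Iitaka theorem
for vector bundles of Mistretta and Urbinati
\cite[Theorems 3.4 and 4.4]{MU}.

The powers of a line bundle on a projective variety define rational maps to
projective spaces, and by the classical theory these maps are eventually all
the same (see \cite[Section 2.1]{PAG}). For a vector bundle $E$ one uses the
symmetric powers $S^mE$, and the resulting \emph{Kodaira maps} $\varphi_m$ take
values in Grassmannians. To prove that they stabilize, one has to compare maps
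of different degrees, and then to show that they cannot go on improving forever.

The difficulty lies in the comparison, because the rank of $S^mE$ varies with
$m$. In \cite{MU}, $\varphi_m$ is compared with $\varphi_{km}$ by taking
$k$-fold products of sections. This leads to a diagram containing a flag
variety and five Grassmannians, in which one arrow is shown to be an isomorphism
and two others to be finite. We know of no other proof in higher rank.

We compare $\varphi_m$ with $\varphi_{m+n}$ instead. The affine coordinates of
$\varphi_m$ are the coefficients of the linear relations among the sections of
$S^mE$. Multiplying these relations by one fixed section of $S^nE$ shows that the
same functions are coordinates of $\varphi_{m+n}$. No auxiliary variety is
needed, and the same computation serves for the biregular and for the birational
theorem. It also gives stabilization in all large degrees where the maps are
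defined, while a comparison of $m$ with its multiples reaches, by itself, only
the sufficiently divisible ones.

In rank one the computation is the familiar identity $s'/s=ts'/ts$. Multiplication
of sections is used in this way by Chang and Jow, who prove the analogous
theorems for graded linear series of a line bundle
\cite[Theorems 1.1 and 1.2]{CJ}. Our stabilization arguments follow the same
standard pattern as theirs, and the use of $\det E$ is taken from \cite{MU}. What
we add is the observation that the identity survives in higher rank, provided one
works in the affine charts of the Grassmannian. (In Pl\"ucker coordinates it is
hidden: $\varphi_m$ is given by sections of a power of $\det E$ whose exponent is
not linear in $m$.)

In section \ref{kodaira} we define the Kodaira maps and prove the comparison
lemma. In section \ref{semiample} we deduce the theorem for strongly semiample
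bundles. In section \ref{iitaka} we deduce the theorem for asymptotically
generically generated bundles and, for completeness, we recover the
characterization of abelian varieties given in \cite{MU}. No result of \cite{MU}
is used in the proofs.

\section{Base loci and Kodaira maps}
\label{kodaira}

The terminology is that of \cite{BKK} and \cite{MU}.

\begin{notation}
Varieties are complex, reduced and irreducible. Throughout, $X$ is a projective
variety and $E$ is a vector bundle of rank $r\geqslant1$ on $X$, with fibre
$E(x)$ at a point $x$. For $m>0$ we put
\[
V_m:=H^0(X,S^mE),\qquad \sigma_m:=\operatorname{rk}S^mE,
\]
\[
U_m:=\{x\in X ~|~ V_m\to S^mE(x)\textrm{ is onto}\}.
\]
Thus $U_m$ is the open complement of the base locus of $S^mE$. We write
$\G(V,\sigma)$ for the Grassmannian of $\sigma$-dimensional quotients of a vector
space $V$.
\end{notation}

\begin{definition}
Let $\MM(E):=\{m>0 ~|~ U_m=X\}$ and $\NN(E):=\{m>0 ~|~ U_m\neq\emptyset\}$.
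\begin{enumerate}
\item The bundle $E$ is \emph{strongly semiample} if $\MM(E)\neq\emptyset$, and
\emph{asymptotically generically generated} (AGG) if $\NN(E)\neq\emptyset$.
\item For $m\in\NN(E)$, the \emph{Kodaira map} is the morphism
\[
\varphi_m\colon U_m\to\G(V_m,\sigma_m),\qquad
x\mapsto[V_m\twoheadrightarrow S^mE(x)].
\]
The closure of its image is denoted by $Z_m$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{semigroup}
Multiplication $S^mE(x)\otimes S^nE(x)\to S^{m+n}E(x)$ is onto, so
$U_m\cap U_n\subseteq U_{m+n}$. Hence $\MM(E)$ and $\NN(E)$ are closed under
addition. If $N$ is either of these sets and $a\in N$, then \emph{every
sufficiently large element of $N$ lies in $a+N$}. Indeed, in each residue class
modulo $a$, only the least element of $N$ can fail to do so.
\end{remark}

We recall the standard charts of $\G(V,\sigma)$. Given independent vectors
$s_1,\dots,s_\sigma\in V$, consider the open set of quotients $q\colon V\to Q$
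such that $q(s_1),\dots,q(s_\sigma)$ is a basis of $Q$. For any $s\in V$, the
coefficients of $q(s)$ in this basis are regular functions on this open set. As
$s$ runs through a basis of a complement of $\langle s_1,\dots,s_\sigma\rangle$,
they identify it with an affine space.

\begin{lemma}
\label{key}
For $m,n\in\NN(E)$ there is a unique rational map
$\rho\colon Z_{m+n}\dashrightarrow Z_m$ such that
$\varphi_m=\rho\circ\varphi_{m+n}$. If $m,n\in\MM(E)$, then $\rho$ is a morphism.
\end{lemma}

\begin{proof}
Fix $x\in U_m\cap U_n$. Choose $t\in V_n$ with $t(x)\neq0$, and a basis
$s_1,\dots,s_h$ of $V_m$ whose first $\sigma=\sigma_m$ members form a frame of
$S^mE$ near $x$. Near $x$ we can write
\[
s_j=\sum_{i=1}^{\sigma}f_{ij}\,s_i\qquad(\sigma<j\leqslant h),
\]
and $\varphi_m=(f_{ij})$ in the chart $A$ given by $s_1,\dots,s_\sigma$. Multiply
by $t$:
\[
ts_j=\sum_{i=1}^{\sigma}f_{ij}\,ts_i .
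\]
The symmetric algebra of $E(x)$ has no zero divisors, so $ts_1,\dots,ts_\sigma$
are independent at $x$. As $x\in U_{m+n}$, they can be completed by elements of
$V_{m+n}$ to a frame of $S^{m+n}E$ near $x$. Let $A'$ be the chart of
$\G(V_{m+n},\sigma_{m+n})$ given by this frame. The $f_{ij}$ are coefficients of
the global sections $ts_j$ in this frame, so $f_{ij}=g_{ij}\circ\varphi_{m+n}$
with $g_{ij}$ regular on $A'$. In other words, the morphism
$g=(g_{ij})\colon A'\to A$ satisfies $\varphi_m=g\circ\varphi_{m+n}$ near $x$.

Any neighbourhood of $x$ has dense image in $Z_{m+n}$. Therefore $g$ restricts to
a rational map $\rho$ as required, regular at $\varphi_{m+n}(x)$, and $\rho$ is
unique, hence independent of $x$. If $m,n\in\MM(E)$, then $x$ is arbitrary and
$\varphi_{m+n}(X)=Z_{m+n}$, so $\rho$ is regular everywhere.
\end{proof}

\section{Strongly semiample vector bundles}
\label{semiample}

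In this section $X$ is normal and $E$ is strongly semiample. For $m\in\MM(E)$ let
$Y_m$ be the normalization of $Z_m$. The Kodaira map lifts uniquely to a
surjective morphism $X\to Y_m$, still denoted by $\varphi_m$.

The line bundle $\det S^mE$ is a positive power of $\det E$, and it is globally
generated for $m\in\MM(E)$. So $\det E$ is semiample, and has a semiample (Iitaka)
fibration
\[
\varphi_{\det E}\colon X\to Y_\infty
=\operatorname{Proj}\bigoplus_{k\geqslant0}H^0(X,(\det E)^{\otimes k}),
\]
see \cite[Theorem 2.1.27]{PAG}.

\begin{theorem}[{\cite[Theorem 3.4]{MU}}]
\label{thmsemiample}
There are a normal projective variety $Y_\G$ and, for every $m\in\MM(E)$, a
commutative diagram of surjective morphisms
\[
\begin{tikzcd}[column sep=large]
 & X \arrow[dl,"\varphi_{\det E}"'] \arrow[d,"\varphi_\G"] \arrow[dr,"\varphi_m"] & \\
Y_\infty \arrow[r,"\pi"'] & Y_\G \arrow[r,"\mu_m"'] & Y_m
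\end{tikzcd}
\]
with $\pi$ and $\varphi_\G$ independent of $m$, such that:
\begin{enumerate}
\item $\pi$ and $\mu_m$ are finite;
\item $\mu_m$ is an isomorphism for all sufficiently large $m\in\MM(E)$; in
particular $Y_{km}=Y_\G$ and $\varphi_{km}=\varphi_\G$ for every $m\in\MM(E)$ and
all $k\gg0$;
\item for every $m\in\MM(E)$ there is a vector bundle $Q_m$ on $Y_\G$ with
$\varphi_\G^*Q_m\cong S^mE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\in\MM(E)$, and let $X\to Y'\to Y_m$ be the Stein factorization of
$\varphi_m$. The Pl\"ucker line bundle pulls back to an ample line bundle $H$ on
$Y'$, and then to $\det S^mE$ on $X$. By the projection formula $H$ and
$\det S^mE$ have the same section ring, so $X\to Y'$ is $\varphi_{\det E}$. Thus
\[
\varphi_m=\pi_m\circ\varphi_{\det E},\qquad
\textrm{with }\pi_m\colon Y_\infty\to Y_m\textrm{ finite and surjective.}
\]
For $m,n\in\MM(E)$, the morphism of Lemma \ref{key} lifts to
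$\rho\colon Y_{m+n}\to Y_m$, and $\pi_m=\rho\circ\pi_{m+n}$ because
$\varphi_{\det E}$ is onto. Hence $\rho$ is finite, and
\[
\deg\pi_m=\deg\rho\cdot\deg\pi_{m+n}.
\]

Choose $a\in\MM(E)$ with $\deg\pi_a$ minimal, and put
$(Y_\G,\varphi_\G,\pi):=(Y_a,\varphi_a,\pi_a)$. For every $n\in\MM(E)$ the finite
map $Y_{a+n}\to Y_a$ has degree one and normal target, so it is an isomorphism.
Define $\mu_m$ as the composition $Y_a\cong Y_{a+m}\to Y_m$; this gives the diagram
and (1). If $m\in a+\MM(E)$, then $\mu_m$ is inverse to the isomorphism
$Y_m\to Y_a$, since both are compatible with the surjections from $X$. So (2)
follows from Remark \ref{semigroup}. For (3), pull back the universal quotient
bundle along $Y_\G\to Y_m\to\G(V_m,\sigma_m)$.
\end{proof}

\begin{remark}
The degree of $\pi$, called the \emph{Iitaka index} in \cite{MU}, is by
construction the least of the degrees of the maps $\pi_m$. It can be greater than
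one, see \cite[Example 3.7]{MU}.
\end{remark}

\section{Asymptotically generically generated bundles}
\label{iitaka}

We now drop the normality of $X$, and regard the Kodaira maps as dominant rational
maps $\varphi_m\colon X\dashrightarrow Z_m$.

\begin{theorem}[{\cite[Theorem 4.4]{MU}}]
\label{thmagg}
Let $E$ be an AGG vector bundle on a projective variety $X$. There are projective
varieties $X_\G$ and $Y_\G$, a birational morphism $u_\G$, a surjective morphism
$\varphi_\G$ and, for every $m\in\NN(E)$, a commutative diagram
\[
\begin{tikzcd}[column sep=large]
X \arrow[d,dashed,"\varphi_m"'] & X_\G \arrow[l,"u_\G"'] \arrow[d,"\varphi_\G"] \\
Z_m & Y_\G \arrow[l,dashed,"\nu_m"]
\end{tikzcd}
\]
such that $\nu_m$ is birational for all sufficiently large $m\in\NN(E)$. In
particular $\varphi_\G$ is a birational model of $\varphi_{km}$ for every
$m\in\NN(E)$ and all $k\gg0$.
\end{theorem}

\begin{proof}
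Let $F_m:=\varphi_m^*\CC(Z_m)\subseteq\CC(X)$. By Lemma \ref{key}, $F_{m+n}$
contains $F_m$ and $F_n$, so $F:=\bigcup_{m\in\NN(E)}F_m$ is a field. Like every
intermediate field of $\CC(X)/\CC$, it is finitely generated over
$\CC$.\footnote{If $u$ and $v$ are transcendence bases of $F/\CC$ and of
$\CC(X)/F$, then
$[F:\CC(u)]=[F(v):\CC(u,v)]\leqslant[\CC(X):\CC(u,v)]<\infty$.}
Hence $F=F_a$ for some $a\in\NN(E)$, and then $F_{a+n}=F$ for all $n\in\NN(E)$. By
Remark \ref{semigroup}, $F_m=F$ for all large $m\in\NN(E)$.

Take $Y_\G:=Z_a$, let $X_\G\subseteq X\times Z_a$ be the closure of the graph of
$\varphi_a$, with projections $u_\G$ and $\varphi_\G$, and let $\nu_m$ be the
rational map given by the inclusion $F_m\subseteq F_a$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thmsemiample} and \ref{thmagg} work unchanged over an
algebraically closed field of any characteristic.
\end{remark}

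\begin{definition}
The \emph{Iitaka dimension} of an AGG bundle $E$ is $k(X,E):=\dim Y_\G$.
\end{definition}

When both theorems apply, the two varieties called $Y_\G$ are birational, as one
sees by taking a large $m\in\MM(E)$. So in that case $k(X,E)=k(X,\det E)$.

We end with the application to abelian varieties. The proof in \cite{MU} invokes
the classification of Fujiwara \cite{Fuj}. The one below goes instead through the
splitting $\Omega^1_X\cong L^{\oplus d}$, which is due to Mistretta
(\cite[Theorem 3.2]{Mis}, see also \cite{EM}) and which we reprove. The closing
fixed point argument is that of \cite{MU}.

\begin{theorem}[{\cite[Theorem 4.12]{MU}}]
For a smooth projective variety $X$ of dimension $d\geqslant1$, each of the
following statements implies the others:
\begin{enumerate}
\item $X$ is an abelian variety;
\item $\Omega^1_X$ is strongly semiample and $k(X,\Omega^1_X)=0$;
\item $\Omega^1_X$ is strongly semiample and $k(X,K_X)=0$;
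\item $S^m\Omega^1_X$ is trivial for some $m>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $E=\Omega^1_X$. Clearly (1) implies (4). If (4) holds, then $E$ is strongly
semiample and $K_X$ is torsion, whence (3). Statements (2) and (3) are equivalent
because $k(X,E)=k(X,\det E)$.

Assume (2), and fix $m\in\MM(E)$. By Theorem \ref{thmsemiample}, $S^mE$ is trivial
and all the maps $\varphi_{km}$ are constant. The relative Veronese map embeds
$\pp(E)$ in $\pp(S^mE)=X\times\pp(V_m)$, with fibres $P_x\cong\pp^{d-1}$. A form in
$S^kV_m$ vanishes on $P_x$ exactly when its image in $V_{km}$ vanishes at $x$, and
this does not depend on $x$, since $\varphi_{km}$ is constant. So all the $P_x$ are
equal, and $\pp(E)\cong X\times\pp^{d-1}$ over $X$. A vector bundle is determined
by its projectivization up to a twist, so $E\cong L^{\oplus d}$ for a line bundle
$L$, which is torsion because $S^mE$ is trivial.

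Let $f\colon A\to X$ be the connected cyclic \'etale cover on which $L$ becomes
trivial, with group $G$. Then $\Omega^1_A\cong(f^*L)^{\oplus d}$ is trivial, and a
smooth projective variety with trivial cotangent bundle is abelian \cite{Wang}. An
element $g\in G$ acts on the line $H^0(A,f^*L)$ by a scalar $\lambda$, hence on
$H^0(A,\Omega^1_A)$ by the same scalar. So $g$ lifts to $z\mapsto\lambda z+b$ on the
universal cover $\CC^d$. If $\lambda\neq1$ this map has a fixed point, while $G$
acts freely. Thus $G$ consists of translations, and $X=A/G$ is an abelian variety.
\end{proof}

\end{document}
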